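# An MCMC Detector for MIMO Systems with Optimal Mixing Time at the Maximum Likelihood Threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** A Markov Chain Monte Carlo (MCMC) detector should mix quickly, and its stationary distribution should give large probability to the transmitted vector. We prove that both requirements can be met for the $N\times N$ Gaussian MIMO channel with binary symbols. The detector is a reversible, time-homogeneous, single-bit Gibbs sampler whose temperature is an explicit function of the residual norm. For every $\mathrm{SNR}\ge 2\ln N$, which is the maximum likelihood threshold to first order, the transmitted vector has stationary probability $1-o(1)$. The mixing time from the worst initial vector is $N\ln N+O(N\ln\ln N)$, which is asymptotically the time needed merely to select every bit once. The proof shows that any state in which the chain lingers yields an approximate solution of the Thouless–Anderson–Palmer equations, and that our temperature rule excludes all such solutions away from the transmitted vector.

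## I. Introduction

Maximum likelihood (ML) detection in a Multiple-Input Multiple-Output (MIMO) system is an integer least-squares problem. MCMC detectors attack it by a random walk that resamples one symbol at a time. Hassibi, Hansen, Dimakis, Alshamary and Xu [1] studied this walk for square Gaussian channels in the regime $\mathrm{SNR}>2\ln N$, where ML detection succeeds. They computed a temperature at which the transmitted vector has inverse-polynomial stationary probability. They proved mixing in $N\ln N+O(N)$ steps for orthogonal channels, and showed that local minima slow the chain at low temperature. They left open whether MCMC detectors mix in time polynomial in $N$.

The difficulty is that the two requirements conflict. A constant temperature that singles out the transmitted vector must be very low, while the cost function is expected to have exponentially many local minima [2]. The spectral condition for rapid mixing [3] covers only inverse temperatures $\beta<1/4$ in our normalization, whereas $\beta$ of order $\ln N$ is needed. Recent results for the Sherrington–Kirkpatrick model [4] also concern high temperature. Papailiopoulos [5] recently reached the threshold $2\ln N$ in $O(N^3)$ operations by a different method: rounded linear MMSE estimation followed by single-bit descent. There the local search is given a good starting point.

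Our main contribution is an MCMC detector that meets both requirements from every starting point. The norm-2 detector of [1] replaces the squared residual norm in the Gibbs weight by another function of that norm. We do the same, with a different function. The resulting chain mixes in $(1+o(1))N\ln N$ steps, the bound known for orthogonal channels, and its stationary distribution concentrates on the transmitted vector for all $\mathrm{SNR}\ge2\ln N$. It uses $O(N^2\ln N)$ operations and needs no initial estimate, restart, cooling schedule or knowledge of the SNR. We also show that the unmodified sampler of [1], at a suitable constant temperature, recovers more than 98% of the bits from every start.

These results are asymptotic. They do not assert rapid mixing at the particular constant temperature computed in [1]. One scalar inequality in the proof is reduced to a short table of evaluations of explicit functions.

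Sections II and III give the model, the detector and the main theorems. Section IV shows that the chain soon becomes locally stationary. Section V derives the Thouless–Anderson–Palmer (TAP) equations from local stationarity, and Section VI excludes their unwanted solutions. Section VII bounds the mixing time. Three lemmas are proved in the Appendix.

## II. System Model

The received signal is $\sqrt{\mathrm{SNR}/N}\,\mathbf Hx^*+w$. Here $x^*\in\{\pm1\}^N$, and $\mathbf H\in\mathbb R^{N\times N}$ and $w\in\mathbb R^N$ have independent $\mathcal N(0,1)$ entries. After rescaling,
$$y=Ax^*+\sigma w,\qquad A=\mathbf H/\sqrt N,\qquad \sigma^2=1/\mathrm{SNR}.$$
By symmetry we take $x^*=\mathbf 1$. We assume throughout that $\sigma\to0$.

We write $A_i$ for the $i$-th column of $A$, and $\|\cdot\|$ for the Euclidean or operator norm. The following notation is normalized:
$$\langle u,v\rangle=\tfrac1Nu^Tv,\qquad |u|^2=\langle u,u\rangle,\qquad \operatorname{tr}=\tfrac1N\operatorname{Tr},$$
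$$(P,P')=\operatorname{tr}(P^TP'),\qquad \|P\|_2^2=(P,P).$$
ML detection minimizes the residual $r(x)=|y-Ax|^2$. Let $d(x)$ be the fraction of wrong bits in $x$, and let $x^i$ be $x$ with bit $i$ flipped.

For a bounded random variable $v$, let $W(v)$ be the maximum of $\mathbb E[vZ]$ over couplings with $Z\sim\mathcal N(0,1)$. For a vector $v$, we apply this definition to the empirical law of its entries.

A statement holds for *typical channels* if it holds on events for $(A,w)$ of probability $1-o(1)$, with deterministic error terms.

**Lemma II.1.** *For typical channels:*

*(a) $\|A\|\le3$, and $|w|$ and all $\|A_i\|^2$ are within $N^{-1/3}$ of $1$.*

*(b) $|A(\mathbf 1-x)|^2\ge\min\{8d(x)/5,\ 1/18\}$ for all $x\in\{\pm1\}^N$.*

*(c) $|Av|\ge|v|-W(v)-o(1)$ for all $v\in[0,2]^N$.*

*Proof.* See Appendix A. ∎

## III. MCMC Detector

### A. Reversible MCMC detector

A positive function $\beta(\cdot)$, which we call the *profile*, defines the distribution
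$$\pi(x)\propto\exp\Big(-\frac N2\int_1^{r(x)}\beta(t)\,dt\Big).$$
One iteration of the detector picks $i\in\{1,\dots,N\}$ uniformly and moves from $x$ to $x^i$ with probability $\pi(x^i)/(\pi(x)+\pi(x^i))$. This chain $(X_t)$ is reversible with respect to $\pi$.

The squared-norm detector of [1] with temperature $\alpha$ has the constant profile $\mathrm{SNR}/\alpha^2$. The norm-2 detector has $\beta(r)\propto r^{-1/2}$. We use
$$\beta(r)=\max\Big\{\frac{12}5,\ \frac2{15r},\ \frac1{r^2\ln N}\Big\}.\tag{1}$$
The first term keeps the chain warm enough to leave local minima. The second prevents it from settling at a positive error rate. The third removes the last errors at the threshold SNR.

### B. Mixing time

Let $t_{\rm mix}(\epsilon)$ be the first time at which the law of $X_t$ is within total variation distance $\epsilon$ of $\pi$ for every $X_0$.

**Theorem III.1.** *Let $\mathrm{SNR}\ge2\ln N$ and use the profile (1). For typical channels, $\pi(x^*)=1-o(1)$, and for every fixed $\epsilon\in(0,1)$,*
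$$N\ln N-N\ln\ln N\le t_{\rm mix}(\epsilon)\le N\ln N+22N\ln\ln N .$$

Since $\pi$ is a decreasing function of $r$, the vector $x^*$ is then the unique ML solution. The initial vector may depend arbitrarily on the channel and the noise.

**Theorem III.2.** *Let $\mathrm{SNR}\to\infty$ and use the constant profile $12/5$, that is, $\alpha^2=5\,\mathrm{SNR}/12$. Let $T/N\to\infty$, and let $t$ be uniform in $\{0,\dots,T-1\}$. For typical channels, $d(X_t)<1/64$ with probability $1-o(1)$, uniformly in $X_0$.*

### C. Comparison with other MCMC detectors

Letting the temperature depend on the current cost is a known idea. It underlies multicanonical sampling [6] and landscape modification [7]. The excited MCMC detector [8] uses a related scaling to prevent stalling in MIMO simulations. Our contribution is the choice (1) and the guarantee for it.

### D. Complexity

If $y-Ax$ is stored, an iteration costs $O(N)$ arithmetic operations and $O(1)$ evaluations of elementary functions. The total cost is $O(N^2\ln N)$.

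## IV. Locally Stationary Distributions

In this section and the next, the profile is bounded, Lipschitz and independent of $N$. We work along a sequence of typical channels.

Let $P_i$ resample bit $i$ according to $\pi$, and put
$$\delta(\nu)=\frac1N\sum_i\|\nu-\nu P_i\|_1.$$
A sequence $\nu_N$ is *locally stationary* if $\delta(\nu_N)\to0$. This notion and the next lemma are adapted from Liu, Mohanty, Raghavendra, Rajaraman and Wu [9].

**Lemma IV.1.** *If $T/N\to\infty$, the average of the laws of $X_0,\dots,X_{T-1}$ is locally stationary, for any $X_0$.*

*Proof.* Let $\mu_t$ be the law of $X_t$. Convexity and the chain rule for relative entropy, followed by Pinsker's inequality, give
$$\mathrm{KL}(\mu_t\|\pi)-\mathrm{KL}(\mu_{t+1}\|\pi)\ge\frac1N\sum_i\mathrm{KL}(\mu_t\|\mu_tP_i)\ge\tfrac12\delta(\mu_t)^2 .$$
Since $r$ and $\beta$ are bounded, $\mathrm{KL}(\mu_0\|\pi)=O(N)$. Sum over $t$ and use the convexity of $\delta$. ∎

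The next lemma lets us treat slowly varying quantities as constants.

**Lemma IV.2.** *Let $\nu_N$ be locally stationary. Let $f_N$ be uniformly bounded, with $\max_{x,i}|f_N(x)-f_N(x^i)|\to0$. Along a subsequence there are a constant $c$ and locally stationary measures $\nu_N'\ll\nu_N$ on whose supports $f_N\to c$ uniformly. If $\nu_N(f_N\ge c_0)$ is bounded away from zero, we may take $c\ge c_0$.*

*Proof.* Pass to a subsequence on which the law of $f_N$ converges, and choose $c$ in the support of the limit. For fixed $\varepsilon>0$, the function $g=(1-|f_N-c|/\varepsilon)_+$ has mean bounded away from zero.

The quantity $\|\nu-\nu P_i\|_1$ is twice the sum of the absolute net probability flows across the edges $\{x,x^i\}$. Hence
$$\delta\Big(\frac{g\nu_N}{\mathbb E g}\Big)\le\frac{\delta(\nu_N)+2\max_{x,i}|g(x)-g(x^i)|}{\mathbb Eg}\to0 .$$
Now let $\varepsilon\to0$ sufficiently slowly. ∎

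## V. The TAP Equations

A locally stationary measure need not be close to $\pi$, and it may depend on $A$ in an arbitrary way. We show that it nevertheless produces a solution of the TAP equations [10], at any temperature.

**Theorem V.1.** *Let $\nu_N$ be locally stationary, with $r(x)\to r$ and $d(x)\to d$ uniformly on its support. Put $\beta=\beta(r)$. For every $\eta>0$ and infinitely many $N$, there is $h\in\mathbb R^N$ such that, with*
$$m=\tanh h,\qquad\chi=1-|m|^2,\qquad b=\frac{\beta}{1+\beta\chi},$$
*the following equations hold up to errors of size at most $\eta$, measured in $|\cdot|$:*
$$h=bm+\beta A^T(y-Am),\qquad \beta r=\beta|y-Am|^2+b\chi,\qquad\langle\mathbf 1,\mathbf 1-m\rangle=2d.\tag{2}$$

We run the message passing iteration of [11], [12], starting from the state of the chain. On a tree, its $k$-th iterate would be the conditional mean of a bit given the bits at distance $k$, so the iterates would form a reverse martingale. We prove the corresponding orthogonality relations for the dense matrix $A$.

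### A. Traces of words

A *word of length $l$* is a product $Y_lB_lY_{l-1}\cdots B_1Y_0$. The $Y_j$ are diagonal with bounded entries, and $B_1=A$, $B_2=A^T$, $B_3=A$, and so on. A *polynomial of degree at most $l$* is a sum of boundedly many words with lengths in $\{l,l-2,\dots\}$.

Let $\mathcal F=\bigoplus_{l\ge0}(\mathbb R^N)^{\otimes(l+1)}$, with the inner product induced by $\langle\cdot,\cdot\rangle$. We call the $l$-th summand *level $l$*. Different levels are orthogonal. Diagonal matrices, identified with vectors, act on the leftmost factor. Define
$$\mathcal S(f_l\otimes\cdots\otimes f_0)=\mathbf 1\otimes f_l\otimes\cdots\otimes f_0+\langle\mathbf 1,f_l\rangle\,f_{l-1}\otimes\cdots\otimes f_0,$$
where the second term is absent for $l=0$. To each polynomial expression $P$ we associate $[P]\in\mathcal F$, linearly, by
$$[I]=\mathbf 1,\qquad[YP]=Y[P],\qquad[BP]=\mathcal S[P]\quad(B=A\text{ or }A^T).$$
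If $P$ has degree at most $l$, then $[P]$ has no component above level $l$.

**Lemma V.2.** *For typical channels, $(P,P')=\langle[P],[P']\rangle+o(1)$ for polynomials of any fixed degrees of equal parity. The error is uniform over all diagonal factors with a given bound on their entries.*

*Proof.* See Appendix B. ∎

The uniformity allows the diagonal factors to depend on $A$ and $x$.

### B. Proof of Theorem V.1

Expectations are over $x\sim\nu_N$. We write $\approx$ when a difference tends to zero, uniformly on the support if it depends on $x$. For matrices the norm is $\|\cdot\|_2$.

**Step 1: the iteration.** Fix a large integer $n$. Set $m_0=x$, $\chi_0=0$ and $s_{-1}=0$. For $0\le k\le n$ define
$$b_{k+1}=\frac\beta{1+\beta\chi_k},\qquad s_k=b_{k+1}(y-Am_k+\chi_ks_{k-1}),$$
$$h_{k+1}=b_{k+1}m_k+A^Ts_k,\qquad m_{k+1}=\tanh h_{k+1}.$$
The $\chi_k$ are constants, chosen successively. Once $m_k$ is defined, we use Lemma IV.2 to replace $\nu_N$ so that $1-|m_k|^2\approx\chi_k$. This is allowed because all iterates are Lipschitz in $x$, with constants independent of $N$.

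For $k\ge1$ put
$$D_k=\operatorname{diag}(1-m_k^2),\qquad p_k=m_{k-1}-m_k,\qquad q_k=s_{k-1}-s_k,$$
$$\Delta_k=b_k-b_{k+1}=b_kb_{k+1}(\chi_k-\chi_{k-1}).$$
The definition of $s_k$ is equivalent to $s_k=\beta(y-Am_k+\chi_kq_k)$. Subtracting consecutive equations gives
$$q_k=b_{k+1}(-Ap_k+\chi_{k-1}q_{k-1}),\qquad g_k:=h_k-h_{k+1}-\Delta_km_k=b_kp_k+A^Tq_k.\tag{3}$$

We also need the function
$$\psi_\Delta(h,h')=\frac1{2\cosh h\cosh h'}\int_{-1}^1e^{t(h-h')+\Delta(1-t^2)/2}\,dt .$$
It is bounded, and so are its derivatives. Integrating the $t$-derivative of the integrand shows that
$$\tanh h-\tanh h'=(h-h'-\Delta\tanh h)\psi_\Delta-\Delta\,\partial_h\psi_\Delta .$$
Let $\psi_k$ and $\psi_k'$ be the vectors obtained by evaluating $\psi_{\Delta_k}$ and $\partial_h\psi_{\Delta_k}$ entrywise at $(h_k,h_{k+1})$. Let $\Psi_k=\operatorname{diag}\psi_k$. Then
$$p_{k+1}=\Psi_kg_k-\Delta_k\psi_k'.\tag{4}$$
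By further applications of Lemma IV.2, we may assume that $\operatorname{tr}(\Psi_kD_k)$, $|s_k|^2$ and $\langle\mathbf 1,m_k\rangle$ converge to constants on the support, for all $k\le n$.

**Step 2: derivatives.** For a field $\Phi:\{\pm1\}^N\to\mathbb R^N$, let $\nabla\Phi$ be the matrix whose $i$-th column is $x_i(\Phi(x)-\Phi(x^i))/2$. The formal Jacobians of $m_k$, $s_k$ and $h_k$ are the polynomials given by $M_0=I$, $S_{-1}=0$ and
$$S_k=b_{k+1}(-AM_k+\chi_kS_{k-1}),\quad J_{k+1}=b_{k+1}M_k+A^TS_k,\quad M_{k+1}=D_{k+1}J_{k+1}.$$
We claim that
$$[S_k]\approx-b_{k+1}\mathbf 1\otimes[M_k],\qquad[J_{k+1}]\approx\mathbf 1\otimes[S_k].\tag{5}$$
The first relation is immediate for $k=0$. For $k\ge1$, induction gives $[M_k]\approx D_k\otimes[S_{k-1}]$. Hence $[AM_k]\approx\mathbf 1\otimes[M_k]+\chi_k[S_{k-1}]$, which proves it. The first relation gives $[A^TS_k]\approx\mathbf 1\otimes[S_k]-b_{k+1}[M_k]$, which proves the second.

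Thus, up to $o(1)$, $[J_k]$ and $[M_k]$ lie in level $2k$, and $[S_k]$ lies in level $2k+1$.

Call a matrix $M$ *flat* if $\frac1N\sum_{i,j}M_{ij}^2\,1\{|M_{ij}|>c\}\to0$ for every $c>0$. Let $\Pi,\Pi'$ be coordinate projections. Repeating the calculation (5) with $M_0=\Pi'$ gives
$$\|\Pi J_k\Pi'\|_2^2\le C\operatorname{tr}\Pi\,\operatorname{tr}\Pi'+o(1).$$
Suppose $\varepsilon N$ entries of $J_k$ exceeded $c$ in absolute value. Projecting on their rows and columns would give $c^2\varepsilon\le C\varepsilon^2+o(1)$, which is false for small $\varepsilon$. Since its entries are bounded, $J_k$ is flat.

For a function with bounded first and second derivatives, the first-order Taylor error at an increment $t$ is $O(\min\{|t|,t^2\})$. The chain rule therefore holds up to $o(1)$ in $\|\cdot\|_2$ when the inner derivatives are flat and bounded in that norm. By induction,
$$\nabla h_k\approx J_k,\quad\nabla m_k\approx M_k,\quad\nabla s_k\approx S_k,\quad\nabla\psi_k\approx\operatorname{diag}(\psi_k')J_k+Y'_kJ_{k+1},\tag{6}$$
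where $Y'_k$ is bounded and diagonal. In particular, $\nabla\psi_k$ is flat.

**Step 3: integration by parts.** Call $\Phi$ *regular* if $|\Phi(x)|$ and $\|\Phi(x)-\Phi(x^i)\|$ are bounded uniformly in $x,i,N$. Let $K(x)$ be a matrix of bounded operator norm. We say that a field $p$ *has kernel $K$* if
$$\mathbb E\langle p,\Phi\rangle\approx\mathbb E(K,\nabla\Phi)\quad\text{for every regular }\Phi.\tag{7}$$
In that case $Ap$ has kernel $AK$, and $A^Tp$ has kernel $A^TK$.

If $p$ has bounded entries, it suffices to check (7) for regular $\Phi$ with bounded entries. Indeed, clipping the entries of $\Phi$ to $[-R,R]$ changes the left side by $O(1/R)$. It changes only a fraction $O(R^{-2})$ of the rows of $\nabla\Phi$, so it also changes the right side by $O(1/R)$.

We now show that $p_1=x-m_1$ has kernel $D_1$. Under $\pi$, the mean of $x_i$ given the other bits is
$$\hat m_i=\tanh\big(\bar\beta_i\,(A_i^T(y-Ax)+\|A_i\|^2x_i)\big),$$
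where $\bar\beta_i$ is the average of the profile between $r(x)$ and $r(x^i)$. Hence $|\hat m-m_1|\approx0$. Write $\Phi_i=u_i+x_i(\nabla\Phi)_{ii}$, where $u_i$ and $(\nabla\Phi)_{ii}$ do not depend on $x_i$. Then
$$(x_i-\hat m_i)\Phi_i-(1-\hat m_i^2)(\nabla\Phi)_{ii}=(x_i-\hat m_i)\big(u_i-\hat m_i(\nabla\Phi)_{ii}\big).$$
The right side has mean zero under $\nu_NP_i$. For $\Phi$ with bounded entries, its mean under $\nu_N$, averaged over $i$, is therefore $O(\delta(\nu_N))$. This proves (7) for $p_1$.

**Step 4: induction.** Define $K_1=D_1$, $T_0=0$ and
$$T_k=b_{k+1}(-AK_k+\chi_{k-1}T_{k-1}),\qquad G_k=b_kK_k+A^TT_k,\qquad K_{k+1}=\Psi_kG_k .$$
The degrees of $K_k$, $T_k$ and $G_k$ are at most $2k-2$, $2k-1$ and $2k$. We prove by induction that $p_k$ has kernel $K_k$ and that $(K_k,M_{k-1})\approx\kappa_k$ for a constant $\kappa_k$. Both statements hold for $k=1$.

Assume they hold up to $k$. By (3), $q_k$ and $g_k$ have kernels $T_k$ and $G_k$. Test $p_k$ against $m_k$ and $m_{k-1}$. Since $[M_k]$ lies in level $2k$, Lemma V.2 gives
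$$\mathbb E\langle p_k,m_k\rangle\approx0,\qquad\mathbb E\langle p_k,m_{k-1}\rangle\approx\kappa_k .$$
Taking the difference and the sum,
$$\mathbb E|p_k|^2\approx\kappa_k=\chi_k-\chi_{k-1}.\tag{8}$$

The level-$2k$ part of $[G_k]$ is $-b_{k+1}\mathbf 1\otimes\mathbf 1$ tensored with the level-$(2k-2)$ part of $[K_k]$. By (5) and (8), for every bounded diagonal $Y$,
$$(G_k,YJ_k)\approx b_kb_{k+1}\kappa_k\operatorname{tr}Y=\Delta_k\operatorname{tr}Y,\qquad(G_k,YJ_{k+1})\approx0.\tag{9}$$

Let $\Phi$ be regular with bounded entries. The error in the discrete product rule has entries $O(|(\nabla\psi_k)_{ij}(\nabla\Phi)_{ij}|)$, and it is negligible because $\nabla\psi_k$ is flat. Hence
$$\nabla(\Psi_k\Phi)\approx\Psi_k\nabla\Phi+\operatorname{diag}(\Phi)\nabla\psi_k.$$
Test $g_k$ against $\Psi_k\Phi$, and use (6) and (9):
$$\mathbb E\langle g_k,\Psi_k\Phi\rangle\approx\mathbb E(K_{k+1},\nabla\Phi)+\Delta_k\mathbb E\langle\psi_k',\Phi\rangle .$$
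By (4), $p_{k+1}$ has kernel $K_{k+1}$. Also, (9) gives $(K_{k+1},M_k)\approx\Delta_k\operatorname{tr}(\Psi_kD_k)$, which converges to a constant. This completes the induction.

**Step 5: an approximate fixed point.** The same comparison of levels gives $\mathbb E\langle q_k,s_k\rangle\approx0$ and $\mathbb E\langle q_k,s_{k-1}\rangle\approx b_kb_{k+1}\kappa_k=\Delta_k$. Therefore
$$\mathbb E|q_k|^2\approx\Delta_k\approx|s_{k-1}|^2-|s_k|^2 .$$
Since $|s_0|^2\approx\beta^2r$, summing gives
$$\beta^2r\approx|s_k|^2+\beta-b_{k+1}=|s_k|^2+\beta b_{k+1}\chi_k.\tag{10}$$
Testing each $p_j$ against $\mathbf 1$ gives $\langle\mathbf 1,\mathbf 1-m_k\rangle\approx2d$.

By (8), the $\chi_k$ are nondecreasing in $[0,1]$. So some $k\le n$ has $\kappa_k\le1/n$. For this $k$, some $x$ in the support satisfies $|p_k|^2+|q_k|^2=O(1/n)+o(1)$, where the implied constant depends only on $\beta$. At this $x$, both $h_k-h_{k+1}$ and $s_k-\beta(y-Am_k)$ have size $O(n^{-1/2})+o(1)$. The definition of $h_{k+1}$ and (10) now give (2) for $h=h_k$, when $n$ is large. ∎

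## VI. Absence of Metastable States

Taking the inner product of the first TAP equation with the error $v=\mathbf 1-m$ reduces it to a scalar inequality. Define
$$\varphi(v)=v\operatorname{artanh}(1-v)=\frac v2\ln\frac{2-v}v,\qquad\varphi(0)=0,\quad\varphi(2)=-\infty .$$

**Lemma VI.1.** *Let $\beta\ge12/5$, and let $v$ be a random variable in $[0,2]$. Put*
$$\mu=\mathbb Ev,\qquad V=\mathbb Ev^2,\qquad\chi=2\mu-V,\qquad b=\beta/(1+\beta\chi).$$
*Suppose that*
$$\beta\big(\sqrt V-W(v)\big)^2\le\mathbb E\varphi(v)+b(V-\mu).\tag{11}$$
*If $\beta=12/5$ or $\beta\mu\le1/6$, then $\beta\mu<3/40$ and $\mathbb E\varphi(v)+b\mu<2/15$.*

*Proof.* See Appendix C. ∎

**Lemma VI.2.** *In the setting of Theorem V.1, there is a random variable $v\in[0,2]$ that satisfies (11), $\mu=2d$ and $\beta r\le\mathbb E\varphi(v)+b\mu$.*

*Proof.* Take $m$ from (2), and put $v=\mathbf 1-m$. Then $y-Am=Av+\sigma w$ and $\sigma\to0$. With moments taken under the empirical law of $v$, the first two equations of (2) give
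$$\beta|Av|^2=\mathbb E\varphi(v)+b(V-\mu),\qquad\beta r=\mathbb E\varphi(v)+b\mu,$$
up to errors $O(\eta)+o(1)$. Apply Lemma II.1(c), noting that $W(v)\le|v|$.

Let $\eta\to0$ and $N\to\infty$, and take a weak limit of the empirical laws. The moments and $W$ are continuous under this limit, and $\mathbb E\varphi$ is upper semicontinuous. ∎

**Theorem VI.3.** *Use the profile (1), fix $r_0>0$, and let $T/N\to\infty$. For typical channels, the chain visits $\{r\le r_0\}$ before time $T$ with probability $1-o(1)$, uniformly in $X_0$.*

*Proof.* Suppose this fails along a subsequence. One flip changes $r$ by $O(N^{-1/2})$. For large $N$, until the chain visits $\{r\le r_0\}$, it therefore agrees with the chain whose profile is
$$\max\Big\{\frac{12}5,\ \frac{2}{15\max(r,r_0/2)}\Big\}.$$
This profile is bounded and Lipschitz. The time-averaged law of its chain is locally stationary by Lemma IV.1, and gives $\{r>r_0\}$ probability bounded away from zero.

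Lemmas IV.2 and VI.2 now give limits $r\ge r_0$ and $d$, and a random variable $v$, with $\beta=\max\{12/5,\,2/(15r)\}$. If $\beta>12/5$, then $r<1/18$. Lemma II.1(b) then gives $r\ge8d/5=4\mu/5$, so $\beta\mu\le\frac54\beta r=1/6$.

Lemma VI.1 thus applies in either case, and it yields $\beta r<2/15$. This contradicts the definition of $\beta$. ∎

*Proof of Theorem III.2.* If the theorem fails, Lemmas IV.1, IV.2 and VI.2 give a solution of (11) with $\beta=12/5$ and $\mu\ge1/32$. Then $\beta\mu\ge3/40$, contrary to Lemma VI.1. ∎

## VII. Mixing Time at the ML Threshold

It remains to remove a small fraction of wrong bits. As in the second stage of [5], this is done by single-bit moves near $x^*$. We use the profile (1), and put $L=\ln N$ and $k_1=N/L^{10}$. Assume $\sigma^2\le1/(2L)$.

Let $S$ be the set of wrong bits and $k=\#S$. Let $\rho_i$ be the probability that bit $i$ is wrong after it is resampled.

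**Lemma VII.1.** *There are $d_0\in(0,1/20)$ and $\varepsilon_N\to0$ such that, for typical channels and every $S$,*
$$\sum_i\rho_i\le\begin{cases}k/L^2+\varepsilon_N,&k\le k_1,\\ k/4,&1\le k\le d_0N.\end{cases}$$

*Proof.* Let $B$ be the off-diagonal part of $A^TA$, and let $\theta_i=\|A_i\|^2+\sigma A_i^Tw$. Expanding the residual gives
$$\rho_i=\frac1{1+e^{2\bar\beta_ic_i}},\qquad c_i=\theta_i+2(B\mathbf 1_S)_i .$$
Since the profile is nonincreasing, $\bar\beta_i\ge\beta(\bar r)$, where $\sqrt{\bar r}=\sigma|w|+6\sqrt{(k+1)/N}$.

*The noise.* With probability $1-o(1)$,
$$\min_i\theta_i\ge L^{-2},\qquad\sum_ie^{-4L\theta_i}=o(1),\qquad\#\{i:\theta_i\le1/2\}\le N^{4/5}.\tag{12}$$
To see this, note that the $Z_i=A_i^Tw/|w|$ are standard Gaussians. Put $\theta_i'=1+Z_i/\sqrt{2L}$. With high probability, $\theta_i\ge\min(1,\theta_i')-N^{-1/4}$ for all $i$. Writing $Q$ for the Gaussian tail,
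$$\mathbb P(\theta_i'\le2L^{-2})=O\Big(\frac1{N\sqrt L}\Big),\qquad\mathbb E[e^{-4L\theta_i'};\,\theta_i'\ge0]=Q(\sqrt{2L})=o(1/N),$$
and $\mathbb P(\theta_i'\le0.51)\le N^{-0.24}$. Markov's inequality gives (12).

*The interference.* The standard restricted isometry estimate [13] shows that, with probability $1-o(1)$, every $j\times j$ principal submatrix of $B$, for every $j$, has norm at most
$$\zeta_j=C\sqrt{(j/N)\ln(eN/j)}.$$
Let $R_\tau=\{i:2|(B\mathbf 1_S)_i|>\tau\}$. Every subset $R'\subseteq R_\tau$ of size at most $k$ satisfies $\#R'\cdot\tau^2/4\le\zeta_{2k}^2k$. Therefore
$$\#R_\tau\le4\zeta_{2k}^2k/\tau^2\qquad\text{whenever }4\zeta_{2k}^2<\tau^2.\tag{13}$$
For $k=0$, the set $R_\tau$ is empty.

*The case $k\le k_1$.* Take $\tau=L^{-2}$. Since $\zeta_{2k}^2=O(L^{-9})$, we have $\#R_\tau\le k/L^2$. Also $\bar r\le(1+o(1))/(2L)$, so the third term of (1) gives $\bar\beta_i\ge2L$. For $i\notin R_\tau$ we have $c_i\ge\theta_i-\tau\ge0$, and hence $\rho_i\le2e^{-4L\theta_i}$. The first bound follows from (12). It implies the second bound for $1\le k\le k_1$.

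*The case $k_1<k\le d_0N$.* Take $\tau=1/4$. For small $d_0$, (13) gives $\#R_\tau\le k/8$. Apart from $R_\tau$ and at most $N^{4/5}$ other indices, $c_i\ge1/4$. Since $\bar r\le C\max\{1/L,k/N\}$, the second term of (1) gives
$$\sum_i\rho_i\le k/8+N^{4/5}+N^{1-c}+Ne^{-cN/k}$$
for an absolute constant $c>0$. This is at most $k/4$ when $d_0$ is small and $N$ is large. ∎

*Proof of Theorem III.1.* Let $k(t)$ be the number of wrong bits of $X_t$. Then
$$\mathbb E[k(t+1)\mid X_t]=k(t)-\frac1N\Big(k(t)-\sum_i\rho_i\Big).\tag{14}$$
For $1\le k\le d_0N$, Lemma VII.1 shows that a decrease is at least three times as likely as an increase. By the gambler's ruin estimate, the probability that $k(t)$ rises by $k_1/2$ inside this range during $N^2$ steps is $O(N^23^{-k_1/2})$. We may discard that event. The following three stages hold uniformly in $X_0$.

1. By Theorem VI.3 with $r_0=d_0/2$ and Lemma II.1(b), the chain reaches $k\le d_0N/2$ within $N\ln L$ steps, with probability $1-o(1)$.
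2. While $k_1/2<k\le d_0N$, (14) contracts the expectation by the factor $1-3/(4N)$. So the chain reaches $k\le k_1/2$ within a further $20N\ln L$ steps, with probability $1-o(1)$.
3. Restart the clock, and kill the chain if $k$ exceeds $k_1$. For $t\ge NL$, (14) bounds the expected value of $k(t)$ on survival by
$$k_1\exp\big(-(1-L^{-2})t/N\big)+2\varepsilon_N=o(1).$$

By the strong Markov property, at time $T=\lfloor NL+22N\ln L\rfloor$ we have $X_T=x^*$ with probability $1-o(1)$, uniformly in $X_0$. Taking $X_0\sim\pi$ gives $\pi(x^*)=1-o(1)$. The upper bound on $t_{\rm mix}$ follows.

For the lower bound, start from $-x^*$. The chain cannot reach $x^*$ until every index has been selected. By the coupon collector theorem, this has probability $o(1)$ at time $NL-N\ln L$. ∎

## VIII. Appendix

### A. Proving Lemma II.1

Part (a) is standard [13].

For (b), note that $N|A(\mathbf 1-x)|^2/(4d(x))$ is chi-square with $N$ degrees of freedom. For $t<1$, it is below $tN$ with probability at most $e^{-NI(t)}$, where $I(t)=(t-1-\ln t)/2$. For $d'\le1/2$, at most $e^{NH(d')}$ vectors have $d(x)\le d'$, where $H$ is the entropy in nats.

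For $d(x)\le0.036$ take $t=2/5$. We have $I(2/5)>0.158>H(0.036)$. On each remaining interval, with left endpoint $d$, take $t=1/(72d)$:

| Range of $d(x)$ | $I(t)$ exceeds | Entropy is below |
|---|---|---|
| 0.036 to 0.04 | 0.169 | 0.168 |
| 0.04 to 0.05 | 0.202 | 0.199 |
| 0.05 to 0.075 | 0.279 | 0.267 |
| 0.075 to 0.15 | 0.435 | 0.423 |
| 0.15 to 1 | 0.736 | 0.694 |

A union bound proves (b).

For (c), we use Gordon's theorem [14]. If $\mathcal T$ is a set of Euclidean unit vectors and $g\sim\mathcal N(0,I_N)$, then with probability at least $1-e^{-t^2/2}$,
$$\min_{u\in\mathcal T}\|\mathbf Hu\|\ge\mathbb E\|g\|-\mathbb E\max_{u\in\mathcal T}g^Tu-t .$$
Round the entries of $v$ to a grid of mesh $\varepsilon$. This changes $|Av|$, $|v|$ and $W(v)$ by $O(\varepsilon)$. The rounded vectors form polynomially many orbits under coordinate permutations.

The empirical law of $g$ converges to $\mathcal N(0,1)$ in expected quadratic Wasserstein distance. So the expected maximum of $\langle g,\cdot\rangle$ over the orbit of $v$ is at most $W(v)+o(1)$, uniformly in $v$. Apply Gordon's theorem to each normalized orbit with $t=N^{1/4}$, take a union bound, and let $\varepsilon\to0$ slowly. ∎

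### B. Proving Lemma V.2

It suffices to consider two words. First fix their diagonal factors. In $P^TP'$ the letters $A$ and $A^T$ alternate.

Wick's formula expresses $\mathbb E\operatorname{tr}(P^TP')$ as a sum over pairings of these letters. Up to an error $O(1/N)$, uniform over bounded diagonal factors, only noncrossing pairings contribute. Each contributes the product, over its faces, of the normalized trace of the diagonal factors in that face. Every noncrossing pairing matches $A$ with $A^T$, because paired letters are at odd distance. This is the usual proof of asymptotic freeness [15].

Expanding each occurrence of the self-adjoint operator $\mathcal S$ into its two terms gives the same sum for $\langle[P],[P']\rangle$.

On the set $\|A\|\le3$, the trace is $O(1/N)$-Lipschitz as a function of $\mathbf H$ in the Frobenius norm. Apply Gaussian concentration to a Lipschitz extension. It shows that $\|A\|\le3$ and a deviation larger than a fixed $\varepsilon$ occur together with probability at most $e^{-c(\varepsilon)N^2}$.

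The diagonal factors have an $\varepsilon$-net of size $e^{O(N)}$ in the supremum norm, and both sides of the claimed identity are Lipschitz in that norm. A union bound gives uniformity. A diagonal argument over $\varepsilon$, the degrees and the bounds on the entries completes the proof. ∎

### C. Proving Lemma VI.1

We may assume $\mu>0$. Then $\chi>0$, since otherwise $v\in\{0,2\}$ and $\mathbb E\varphi=-\infty$. Couple $v$ with $Z\sim\mathcal N(0,1)$ so that $\mathbb E[vZ]=W:=W(v)$. Put
$$\xi=\beta\mu,\qquad\omega=\chi/\mu\in(0,2].$$

**An entropy bound.** Let $\mathbb E'$ denote expectation under the density $v/\mu$. Jensen's inequality gives $\mathbb E'\ln(2-v)\le\ln\omega$. The variational formula for relative entropy gives $\mathbb E'\ln(v/\mu)\ge(\mathbb E'Z)^2/2$. Therefore
$$\mathbb E\varphi(v)\le\frac\mu2\ln\frac\omega\mu-\frac{W^2}{4\mu}.\tag{15}$$
Also $W^2/(4\mu)+\beta(\sqrt V-W)^2\ge\beta V/(1+4\xi)$. So (11) implies
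$$F:=\frac12\ln\frac{\omega\beta}\xi+\frac{\beta(1-\omega)}{1+\omega\xi}-\frac{\beta(2-\omega)}{1+4\xi}\ge0.\tag{16}$$

Suppose first that $\xi<3/40$, so that $\mu<1/32$. By (15) and the tangent to $\ln\omega$ at $2$,
$$\mathbb E\varphi+b\mu\le\frac\mu2\Big(\ln\frac2\mu-1+\frac\omega2\Big)+\frac\xi{1+\omega\xi}.$$
This is convex in $\omega$. It is below $0.125$ at $\omega=0$ and below $0.131$ at $\omega=2$, so it is below $2/15$.

It remains to exclude $\xi\ge3/40$. There are three cases.

**Case 1: $\omega\ge1$.** Let
$$f(t)=\frac\beta{1+t}-\frac12\ln\frac{4\beta}t .$$
For $\beta=12/5$, this function has a local maximum at $0.420\ldots$, a local minimum at $2.379\ldots$, and no other critical point. Its value at the local minimum exceeds $0.012$. Moreover $f(0.15)>0.007$, and $f(0.3)$ and $f(0.6)$ exceed $0.11$. Thus $f>0$ on $[0.15,\infty)$ and $f>0.11$ on $[0.3,0.6]$. If $\beta>12/5$, then $\xi\le1/6$ and we need these bounds only for $t\le2/3$, where $f$ increases with $\beta$.

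For $\xi\ge0.15$, we use the identity
$$-F=(2-\omega)f(4\xi)+(\omega-1)f(\omega\xi)+\tfrac12\big[(\omega-1)\ln4-\omega\ln\omega\big].$$
The bracket is concave and vanishes at $\omega=1$ and $\omega=2$. Hence $F<0$.

For $3/40\le\xi\le0.15$, we use $1+\omega\xi\le1+2\xi$ to get
$$-F\ge(2-\omega)f(4\xi)+(\omega-1)f(2\xi)+\tfrac12\big[(\omega-1)\ln2-\ln\omega\big].$$
By the tangent to $\ln\omega$ at $2$, the last term is at least $-0.1(2-\omega)$. Again $F<0$, contrary to (16).

**Case 2: $\omega\le1$ and $\xi\le1/6$.** Let $j(t)=t(1-t)/(1+t)^3$. The second derivative of $F$ with respect to $\ln\xi$ is
$$\beta\big[(2-\omega)j(4\xi)-(1-\omega)j(\omega\xi)\big]\ge\beta\,(0.048-1/24)>0 .$$
So it suffices to check the two endpoints. We use the bound $\ln t\le t/t_0+\ln t_0-1$.

At $\xi=3/40$, taking $t_0=30$,
$$F\le\tfrac12\ln\frac{40\omega\beta}3-\frac{\beta(7+3\omega)}{13}\le1.201-\frac{7\beta}{13}<0 .$$
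At $\xi=1/6$,
$$F\le\tfrac12\ln(6\omega\beta)-\beta\Big[\frac{1+2\omega}5+\frac{\omega(1-\omega)}7\Big].$$
For $\omega\le4/5$, taking $t_0=7$ gives $F\le0.473-\beta/5-\beta\omega(4-5\omega)/35<0$. For $\omega\ge4/5$, taking $t_0=12$ gives $F\le0.743-\beta(1/5+3\omega/20)<0$.

**Case 3: $\omega\le1$ and $\xi>1/6$.** Now $\beta=12/5$, $\mu\in[0.06,2]$ and $s:=V/\mu\in[1,2]$. Put
$$\Omega=b(V-\mu)=\frac{\beta\mu(s-1)}{1+\beta\mu(2-s)},\qquad\Gamma=\mathbb E\varphi+\Omega-\beta(\sqrt V-W)^2 .$$
We show that $\Gamma<0$, contrary to (11).

Each of the four parameter sets below satisfies
$$q(v):=\varphi(v)+\gamma v^2-uv\le c-\kappa(v-a)_+^2\qquad(0\le v\le2).\tag{17}$$
This is a one-variable check. Since $\varphi''(v)=-2/(v(2-v)^2)$, the function $q+\kappa(v-a)_+^2$ has at most three intervals of concavity. The last column locates its local maxima and bounds their values.

| Set | $\gamma$ | $u$ | $c$ | $a$ | $\kappa$ | Local maxima: location (upper bound) |
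|---|---|---|---|---|---|---|
| 1 | 1.1 | 1.08 | 0.054 | 1.4 | 1.8 | 0.131 (0.0516), 1.339 (0.0536), 1.58 (0.0514) |
| 2 | 1.75 | 2.11 | 0.006 | 1.66 | 5 | 0.012 (0.0057), 1.655 (0.0038), 1.735 (0.0052) |
| 3 | 2.5 | 3.405 | 0.001 | 1.78 | 8 | 0.0008 (0.0005), 1.775 (0) |
| 4 | 4 | 6.148 | 0.001 | 1.87 | 25 | $3\cdot10^{-6}$ (0.0001), 1.866 (0) |

From (17) we obtain
$$q(v)+tv\le\begin{cases}c+at+t^2/(4\kappa),&t\ge0,\\ ce^{2t},&t\le0.\end{cases}\tag{18}$$
The first line follows by completing the square. The second is immediate for $v\ge2c$, because $c(1+2t)\le ce^{2t}$. For $v\le2c$, note that
$$q(v)/v+\tfrac12\ln v=\tfrac12\ln(2-v)+\gamma v-u$$
is increasing. Since $q(2c)\le c$, we get $q(v)\le\frac v2(1+\ln(2c/v))$. Adding $tv$ and maximizing over $v$ gives $ce^{2t}$.

Fix $\lambda>0$ and $z\in\mathbb R$. Apply (18) with $t=\lambda(Z-z)$, and use
$$\beta(\sqrt V-W)^2\ge\lambda(\sqrt V-W)-\lambda^2/(4\beta).$$
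This gives
$$\Gamma\le\Lambda(\mu,s):=C_0+(u+\lambda z-\gamma s)\mu-\lambda\sqrt{s\mu}+\Omega,\tag{19}$$
where
$$C_0=c\big[Q(z)+e^{2\lambda^2-2\lambda z}Q(2\lambda-z)\big]+\lambda a\ell_1+\frac{\lambda^2\ell_2}{4\kappa}+\frac{\lambda^2}{4\beta},$$
$$\ell_1=\mathbb E(Z-z)_+=\frac{e^{-z^2/2}}{\sqrt{2\pi}}-zQ(z),\qquad\ell_2=\mathbb E(Z-z)_+^2=Q(z)-z\ell_1 .$$

The function $\Lambda$ is convex in $s$. It is convex in $\mu$ when $s=2$, since $\Omega$ is then linear. For $s<2$, the inequality $t/(1+t)^3\le4/27$ gives $\partial_\mu^2\Omega\ge-8\beta(s-1)/(27\mu)$. So $\Lambda$ is convex in $\mu$ wherever
$$\lambda\ge2.85\,(s-1)\sqrt{\mu/s}.\tag{20}$$
Consequently, if (20) holds on each edge of a rectangle on which $s$ is a constant less than $2$, then $\Lambda$ is maximized on that rectangle at a corner.

We also use a simpler bound. Since $v\ge0$, we have $W\le\mathbb E[vZ_+]\le\sqrt{V/2}$. Since $\beta(1-2^{-1/2})^2>0.205$, (17) gives
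$$\Gamma\le c+u\mu-(\gamma+0.205)s\mu+\Omega.\tag{21}$$
This bound is convex in $s$, and after division by $\mu$ it decreases in $\mu$. To prove it negative on a rectangle, it suffices to check the two corners with smallest $\mu$.

The following rectangles cover $s\in[1,2]$, $\mu\in[0.06,2]$. Every row that uses (19) satisfies the required condition (20). The last column is an upper bound on the values at the corners to be checked.

| $s$ | $\mu$ | Bound | Set | $\lambda$ | $z$ | $C_0$ (rounded) | Corners at most |
|---|---|---|---|---|---|---|---|
| [1, 1.5] | [0.06, 0.2] | (19) | 1 | 0.75 | 1.4 | 0.1131 | −0.008 |
| [1, 1.5] | [0.2, 0.5] | (19) | 1 | 0.85 | 0.9 | 0.2246 | −0.003 |
| [1, 1.5] | [0.5, 2] | (21) | 1 | | | | −0.009 |
| [1.5, 1.75] | [0.06, 0.2] | (19) | 2 | 1 | 1.4 | 0.1677 | −0.009 |
| [1.5, 1.75] | [0.2, 0.35] | (19) | 2 | 1.15 | 1 | 0.3036 | −0.005 |
| [1.5, 1.75] | [0.35, 0.7] | (19) | 2 | 1.4 | 0.8 | 0.4969 | −0.009 |
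| [1.5, 1.75] | [0.7, 2] | (21) | 2 | | | | −0.024 |
| [1.75, 2] | [0.06, 0.2] | (19) | 3 | 1.1 | 1.4 | 0.1991 | −0.016 |
| [1.75, 1.85] | [0.2, 0.35] | (19) | 3 | 1.3 | 1 | 0.3731 | −0.008 |
| [1.75, 1.85] | [0.35, 0.7] | (19) | 3 | 1.5 | 0.8 | 0.5638 | −0.008 |
| [1.85, 2] | [0.2, 0.35] | (19) | 4 | 1.3 | 1 | 0.3801 | −0.014 |
| [1.85, 2] | [0.35, 0.7] | (19) | 4 | 1.6 | 0.75 | 0.6627 | −0.006 |
| [1.75, 2] | [0.7, 2] | (19) | 4 | 2.4 | 0.3 | 1.8151 | −0.046 |

Hence $\Gamma<0$ throughout Case 3. ∎
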